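\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Global solutions below the Fujita exponent for nonlinear wave equations with frictional and viscoelastic damping terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider small solutions of the wave equation in $\R^n$ with frictional damping, viscoelastic damping and the source $|u|^p$. For data of positive mass the critical exponent is known to be $1+2/n$. We show that for data of negative mass which decay like $|x|^{-k}$, $k>n$, it drops to exactly $1+2/k$. We also find the sharp decay rate and, for $p>1+2/k$, the asymptotic profile. The results hold in every dimension, need no pointwise sign condition, and include the classical damped wave equation.
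\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t^2u-\Delta u+\partial_tu-\nu\Delta\partial_tu=f(u),\quad t>0,\quad x\in\R^n,\\
&u(0,x)=\varepsilon u_0(x),\quad \partial_tu(0,x)=\varepsilon u_1(x),\quad x\in\R^n,
\end{aligned}
\right.
\end{equation}
where $\nu\ge0$, $\varepsilon>0$, and the nonlinearity of main interest is $f(u)=|u|^p$. We write
\[
M:=\int_{\R^n}(u_0+u_1)\,dx,\qquad p_F:=1+\frac2n,\qquad G_t(x):=(4\pi t)^{-\frac n2}e^{-\frac{|x|^2}{4t}}
\]
for the mass of the data, the Fujita exponent and the Gauss kernel.

For the purely frictional case $\nu=0$, the theory starts from the linear estimates of Matsumura \cite{Ma}. By the work of Li-Zhou \cite{LZ}, Todorova-Yordanov \cite{TY} and Zhang \cite{Z}, small solutions are global for $p>p_F$, whereas data of positive mass lead to blow-up for $1<p\le p_F$. Zero mass also leads to blow-up, and Fujiwara-Georgiev \cite{FG1} determined the lifespan in that case for $n=1$.

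For $\nu=1$, Ikehata-Sawada \cite{IS} showed that the linear solution still behaves like a multiple of $G_t$. Ikehata-Takeda \cite{IT1} then proved small data global existence for $p>p_F$ and $n=1,2$, and blow-up for $1<p\le p_F$ when $u_0$ and $u_1$ have positive integrals. The existence part was extended to $n=3$ in \cite{IT2} and to all dimensions by D'Abbicco \cite{D}. More general doubly damped models are treated by Dao-Michihisa \cite{DM} and Chen-D'Abbicco-Girardi \cite{CDG}. In all these existence theorems the power is supercritical, and the solution is a perturbation of the linear one.

This leaves the case $p\le p_F$, $M<0$. Where $u$ is negative, $|u|^p$ acts as an absorption. For $\nu=0$ in low dimensions this can be exploited under pointwise conditions which keep the sign of the solution fixed (see \cite{LZ}, \cite{FG2}). Still for $\nu=0$, Hayashi, Kaikina and Naumkin obtained the large time asymptotics of small solutions whose mass has the absorbing sign when $p=p_F$ \cite{HKN2}, \cite{HN}, and when $n=1$ and $p$ is slightly below $p_F$ \cite{HKN1}. See also Hamza \cite{H} for asymptotically self-similar solutions in one dimension. For the heat equation with source $|u|^p$, sign-changing solutions are studied by Pinsky \cite{P} and by Fino-Majdoub \cite{FM}. The latter allow a forcing term and ask which data of negative mass give global solutions.

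We are thus led to ask whether negative mass alone prevents small solutions of \eqref{eq:main} from blowing up. The solution may be positive on an unbounded set, and the nonlinear term is not a perturbation for large $t$. It turns out that the answer depends on the spatial decay of the data, and our purpose is to find the exact threshold.

Fix $k>n$. With $Q_x:=x+[0,1)^n$ and $w_T(x):=(1+|x|^2/T)^{-k/2}$, put
\[
\|g\|_{q,T}:=\sup_{x\in\R^n}\|g/w_T\|_{L^q(Q_x)},\qquad
[g_0,g_1]_T:=\|g_0\|_{2,T}+\|\nabla g_0\|_{2,T}+\|g_1\|_{2,T}.
\]
Let $Y_k$ be the space of pairs $(g_0,g_1)\in H^1\times L^2$ with $[g_0,g_1]_1<\infty$. These are the energy data which decay like $|x|^{-k}$ in a local $L^2$ sense. We also set
\[
\gamma:=\frac1{p-1},\qquad \theta:=\frac{n(p-1)}2,\qquad
m(t):=\Big(\varepsilon^{1-p}+\int_1^ts^{-\theta}ds\Big)^{-\gamma}\quad(t\ge1).
\]
Our main result gives global solutions together with their exact decay rate.

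\begin{thm}\label{T1}
Let $n\ge1$, $\nu\ge0$, $k>n$, $\mu>0$ and
\[
1+\frac2k\le p\le1+\frac2n .
\]
Let $f(u)=|u|^p$ or $f(u)=-|u|^{p-1}u$. There are positive constants $\varepsilon_0,t_0,C$, depending only on $n,\nu,k,p,\mu$, with the following property. If $[u_0,u_1]_1\le1$, $M\le-\mu$ and $0<\varepsilon\le\varepsilon_0$, then \eqref{eq:main} has a unique global solution $u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$. For $t\ge t_0$ and $1\le q\le2p$ it satisfies
\begin{gather}
C^{-1}m(t)\,t^{-\frac n2(1-\frac1q)}\le\|u(t)\|_q\le Cm(t)\,t^{-\frac n2(1-\frac1q)},\label{eq:rate}\\
\|\nabla u(t)\|_2+\|\partial_tu(t)\|_2\le Cm(t)\,t^{-\frac n4-\frac12}.\label{eq:energy}
\end{gather}
\end{thm}

To describe the profile we recall the very singular solution. For $1<p<p_F$ there is exactly one positive classical solution $W$ of $\partial_tW-\Delta W+W^p=0$ in $(0,\infty)\times\R^n$ such that, as $t\to0$,
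\begin{equation}\label{eq:VSS}
W(t)\to0\ \text{ locally uniformly in }\R^n\setminus\{0\},\qquad
\int_{|x|<r}W(t)\,dx\to\infty\ \text{ for all }r>0.
\end{equation}
It has the form $W(t,x)=t^{-\gamma}W(1,x/\sqrt t)$. Existence is due to Brezis-Peletier-Terman \cite{BPT}. For uniqueness see Oswald \cite{O} and Marcus-V\'eron \cite{MV}.

\begin{thm}\label{T2}
Let $u$ be the solution in Theorem \ref{T1} and let $1\le q\le2p$.

{\rm(i)} If $1+2/k<p<p_F$, then
\[
\lim_{t\to\infty}t^{\frac1{p-1}-\frac n{2q}}\|u(t)+W(t)\|_q=0.
\]

{\rm(ii)} If $p=p_F$, then, with $c_n:=(2\pi n)^{n/2}(1+2/n)^{n^2/4}$,
\[
\lim_{t\to\infty}t^{\frac n2(1-\frac1q)}\big\|(\log t)^{\frac n2}u(t)+c_nG_t\big\|_q=0.
\]
\end{thm}

The last theorem shows that neither $M<0$ nor $p\ge1+2/k$ can be relaxed. Let $T_\varepsilon$ be the maximal existence time.

\begin{thm}\label{T3}
Let $n\ge1$, $\nu\ge0$, $k>n$, $1<p\le p_F$, $f(u)=|u|^p$ and $(u_0,u_1)\in Y_k$.

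{\rm(i)} If $M\ge0$ and $(u_0,u_1)\ne(0,0)$, then $T_\varepsilon<\infty$ for every $\varepsilon>0$.

{\rm(ii)} Suppose that $p<1+2/k$ and that $u_0+u_1\ge c_0|x|^{-k}$ for large $|x|$, with $c_0>0$. Then, whatever the value of $M$,
\[
T_\varepsilon\le C\big(1+\varepsilon^{-1/(\gamma-k/2)}\big)\quad\text{for every }\varepsilon>0.
\]
\end{thm}

\begin{rem}
The data $u_0=0$, $u_1=w_1-\Lambda G_1$ with large $\Lambda$ have negative mass and are covered by Theorem \ref{T3} (ii). Hence the critical exponent for data of negative mass in $Y_k$ is $1+2/k$, and it belongs to the existence range. For the heat equation with positive data this exponent was found by Lee-Ni \cite{LN} in the range $k<n$. Negative mass lets it continue past $k=n$.

Compactly supported energy data lie in every $Y_k$. For such data, if nonzero, and every $p\in(1,p_F]$, we get a complete alternative: the solution is global for all small $\varepsilon$ if $M<0$, and for no $\varepsilon$ if $M\ge0$.
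\end{rem}

\begin{rem}
The new results are Theorems \ref{T1} and \ref{T2}, apart from the cases with $\nu=0$ recalled above. Theorem \ref{T3} follows from the standard test function method, and we claim no novelty for part (i). When $f(u)=-|u|^{p-1}u$, the symmetry $u\mapsto-u$ gives the profile for both signs of $M$. We do not determine the profile at $p=1+2/k$.
\end{rem}

The proof restarts the equation on each interval $[T,2T]$. There the solution follows the \emph{nonlinear} heat equation, with a relative error $O(T^{-1/2})$ at the final time. We construct a subsolution and a sign-changing supersolution of that equation, which are of comparable size and strict enough to absorb this error. Iteration over geometric time scales is in the spirit of Bricmont-Kupiainen-Lin \cite{BKL}. The profiles in Theorem \ref{T2} are those of the heat equation with absorption (Gmira-V\'eron \cite{GV}, Escobedo-Kavian \cite{EK}), and we identify them by rescaling as in Kamin-Peletier \cite{KP}.

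We end the introduction with some notation. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\jb x=(1+|x|^2)^{1/2}$, $\hat g=\mathcal Fg$ for the Fourier transform, and $e^{t\Delta}g=G_t*g$. We fix an integer $N>n+k$ and put
\[
\rho_s(x):=s^{-\frac n2}\jb{x/\sqrt s}^{-N},\qquad \kappa:=\frac{k-n}2,\qquad\sigma:=\frac18\min\{1,k-n\}.
\]
Throughout, $1<p\le p_F$. The letters $C,c$ stand for positive constants independent of $t$, $T$ and $\varepsilon$.

Section 2 collects the properties of the weighted norms. Sections 3 and 4 treat the linear equation. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7, respectively.

\section{Preliminaries}

In this section $T\ge1$. We repeatedly use
\begin{equation}\label{eq:w}
(1+|y|/\sqrt T)^{-k}\le\frac{w_T(x-y)}{w_T(x)}\le(1+|y|/\sqrt T)^k,\qquad w_T\le w_{2T}\le2^{\frac k2}w_T.
\end{equation}
In particular $w_T$ is comparable to a constant on each unit cube. The norm $\|g\|_{q,T}$ is nondecreasing in $q$ and nonincreasing in $T$.

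\begin{lem}
For $1\le q\le\infty$ one has
\begin{gather}
\|g\|_q\le CT^{\frac n{2q}}\|g\|_{q,T},\label{eq:Lq}\\
\|g\|_{2p,T}\le C(\|g\|_{2,T}+\|\nabla g\|_{2,T}),\label{eq:Sob}\\
\|f(g)-f(\tilde g)\|_{2,T}\le p\,(\|g\|_{2p,T}+\|\tilde g\|_{2p,T})^{p-1}\|g-\tilde g\|_{2p,T}.\label{eq:Lip}
\end{gather}
\end{lem}

\begin{proof}
Summation over unit cubes gives \eqref{eq:Lq}, since $k>n$. The Sobolev inequality on a cube gives \eqref{eq:Sob}, since $2p\le2+4/n$. For \eqref{eq:Lip} use $|f(r)-f(s)|\le p\max\{|r|,|s|\}^{p-1}|r-s|$, the H\"older inequality and $w_T\le1$.
\end{proof}

\begin{lem}\label{L:conv}
If $|\Gamma|\le\rho_s$, then
\begin{align}
\|\Gamma*g\|_{q,T}&\le C\|g\|_{q,T}&&(0<s\le2T,\ 1\le q\le\infty),\label{eq:c1}\\
\|\Gamma*g\|_{\infty,T}&\le C\|g\|_{1,T}&&(1\le s\le2T),\label{eq:c2}\\
\|\Gamma*g\|_{\infty,T}&\le CT^{-\frac n2}\|g\|_{1,1}&&(T\le s\le2T).\label{eq:c3}
\end{align}
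\end{lem}

\begin{proof}
The Minkowski inequality and \eqref{eq:w} give \eqref{eq:c1}. For $s\ge1$ the function $\rho_s$ is comparable to a constant on each unit cube, so that
\[
|\Gamma*g|\le C\|g\|_{1,T}\,\rho_s*w_T,\qquad|\Gamma*g|\le C\|g\|_{1,1}\,\rho_s*w_1.
\]
Since $\rho_s*w_T\le Cw_T$ by \eqref{eq:c1}, we get \eqref{eq:c2}. Next, $\rho_s*w_1\le s^{-n/2}\|w_1\|_1$ everywhere, and for $|x|\ge\sqrt s$,
\[
\rho_s*w_1(x)\le\rho_s(x/2)\|w_1\|_1+w_1(x/2)\|\rho_s\|_1\le Cs^{-\frac n2}w_s(x).
\]
This proves \eqref{eq:c3}.
\end{proof}

Lemma \ref{L:conv} applies to constant multiples of $G_s$ and $\sqrt s\,\nabla G_s$. From \eqref{eq:w} and the mean value theorem we also have
\begin{equation}\label{eq:moll}
\|e^\Delta g-g\|_{\infty,T}\le C\|\nabla g\|_{\infty,T},\qquad e^{s\Delta}w_T\ge cw_T\quad(0\le s\le T).
\end{equation}
The next lemma handles high frequencies without loss of derivatives.

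\begin{lem}\label{L:mult}
If $|\nabla_\xi^j\mathcal M(\xi)|\le1$ for $0\le j\le N$, then $\|\mathcal F^{-1}[\mathcal M\hat g]\|_{2,T}\le C\|g\|_{2,T}$.
\end{lem}

\begin{proof}
Multiplication by $\mathcal M$ is bounded on $H^N$. Hence the operator is bounded on $L^2(\jb x^{2N}dx)$, and it commutes with translations. Write $g=\sum_{y\in\mathbb Z^n}g1_{Q_y}$. The image of $g1_{Q_y}$ has $L^2(Q_x)$ norm at most
\[
C\jb{x-y}^{-N}w_T(y)\|g\|_{2,T}\le C\jb{x-y}^{k-N}w_T(x)\|g\|_{2,T}.
\]
This is summable in $y$ because $N-k>n$.
\end{proof}

\begin{lem}\label{L:heat}
For $t\ge1$ one has $\|e^{t\Delta}g-(\int g\,dx)G_t\|_{\infty,t}\le Ct^{-\frac n2-3\sigma}\|g\|_{\infty,1}$.
\end{lem}

\begin{proof}
We must estimate $\int|G_t(x-y)-G_t(x)|\jb y^{-k}dy$. Let $r=(\sqrt t+|x|)/2$. For $|y|\le r$, the mean value theorem and $6\sigma\le1$ give
\[
|G_t(x-y)-G_t(x)|\le Ct^{-\frac n2}w_t(x)\min\{1,|y|/\sqrt t\}\le Ct^{-\frac n2-3\sigma}w_t(x)|y|^{6\sigma}.
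\]
Here $|y|^{6\sigma}\jb y^{-k}$ is integrable, since $6\sigma<k-n$. The region $|y|>r$ contributes at most $Cr^{-k}+Cr^{n-k}G_t(x)\le Ct^{-n/2-\kappa}w_t(x)$, and $\kappa\ge4\sigma$.
\end{proof}

Finally, we recall the standard facts on
\begin{equation}\label{eq:heat}
\partial_tv-\Delta v=f(v)
\end{equation}
(see e.g.\ \cite{QS}). A bounded continuous initial value gives a unique local bounded classical solution, which satisfies the Duhamel formula and continues as long as it stays bounded. Bounded mild solutions are classical after the initial time. The comparison principle holds for bounded classical sub- and supersolutions.

\section{Fourier multiplier expression}

The characteristic roots of the linear equation are
\[
\lambda_\pm=\tfrac12\Big(-1-\nu|\xi|^2\pm\sqrt{(1+\nu|\xi|^2)^2-4|\xi|^2}\Big).
\]
Its solution with data $(g_0,g_1)$ is $K_0(t)g_0+K_1(t)g_1$, where $K_j(t)g=\mathcal F^{-1}[\K_j(t)\hat g]$ and
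\[
\K_0=\frac{\lambda_+e^{t\lambda_-}-\lambda_-e^{t\lambda_+}}{\lambda_+-\lambda_-},\qquad
\K_1=\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-},\qquad\partial_t\K_0=-|\xi|^2\K_1.
\]
Choose $r_0\in(0,1)$ so small that $\lambda_\pm$ are real, distinct and smooth on $|\xi|\le r_0$, with
\[
\lambda_+=-|\xi|^2+O(|\xi|^4),\qquad\lambda_+\le-|\xi|^2/2,\qquad\lambda_-\le-1/2.
\]
Let $\chi\in C_0^\infty(\{|\xi|<r_0\})$ be equal to $1$ for $|\xi|\le r_0/2$.

\begin{lem}\label{L:symb}
Let $\mathcal E(t,\xi)$ be one of
\[
\K_0-e^{-(1+t)|\xi|^2},\quad\K_1-e^{-(1+t)|\xi|^2},\quad\partial_t\K_1,\quad\xi_l\K_1,\quad\xi_le^{-(1+t)|\xi|^2}\qquad(1\le l\le n).
\]
Then, for $t\ge0$ and $0\le j\le N$,
\[
|\mathcal F^{-1}[\chi\mathcal E(t)]|\le C(1+t)^{-\frac12}\rho_{1+t},\qquad|\nabla_\xi^j((1-\chi)\mathcal E(t))|\le Ce^{-ct}.
\]
\end{lem}

\begin{proof}
At $\xi=0$ the coefficient of $e^{t\lambda_+}$ equals $1$ in $\K_0$ and $\K_1$, and it vanishes in $\partial_t\K_1$ and $\xi_l\K_1$. Therefore $\chi\mathcal E$ is a sum of terms of the forms $\varphi e^{t\lambda_-}$, $\varphi_0e^{t\lambda_+}$, $\varphi_0e^{-t|\xi|^2}$ and
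\[
\chi(e^{t\lambda_+}-e^{-t|\xi|^2})=\chi\,t(\lambda_++|\xi|^2)\int_0^1e^{t(s\lambda_+-(1-s)|\xi|^2)}ds,
\]
where $\varphi,\varphi_0\in C_0^\infty(\{|\xi|<r_0\})$ and $\varphi_0(0)=0$.

Put $\zeta=\sqrt{1+t}\,\xi$, so that $|\zeta|^2\le1+t$ on the supports. As functions of $\zeta$, both $\varphi_0$ and $t(\lambda_++|\xi|^2)$ are $O((1+t)^{-1/2}\jb\zeta^4)$, and $t\lambda_+$ is $O(\jb\zeta^2)$. The same bounds hold for all their derivatives. Using also $\lambda_+\le-|\xi|^2/2$ and $\lambda_-\le-1/2$, we obtain
\[
|\nabla_\zeta^j(\chi\mathcal E)|\le C(1+t)^{-\frac12}e^{-|\zeta|^2/4}\qquad(0\le j\le N).
\]
Integration by parts in $\zeta$ gives the first assertion.

In the second assertion the Gaussian terms are harmless. The functions $\K_0$, $\K_1$, $\partial_t\K_1$ are entries of $e^{t\mathcal B(\xi)}$, where
\[
\mathcal B(\xi)=\begin{pmatrix}0&1\\-|\xi|^2&-1-\nu|\xi|^2\end{pmatrix}.
\]
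On an annulus $r_0/2\le|\xi|\le R$ the eigenvalues stay in a compact subset of the open left half plane. We represent $e^{t\mathcal B}$ by the Cauchy integral over a fixed contour in that half plane and differentiate the resolvent. This gives the bound on the annulus.

Let $|\xi|\ge R$ with $R$ large. The quotients of $1$, $\xi_l$ and $\lambda_\pm$ by $\lambda_+-\lambda_-$ are bounded with all derivatives, so it remains to consider $e^{t\lambda_\pm}$. If $\nu=0$, then $\operatorname{Re}\lambda_\pm=-1/2$ and the derivatives of $\lambda_\pm$ of positive order are bounded. Hence $|\nabla_\xi^je^{t\lambda_\pm}|\le C(1+t)^je^{-t/2}$. If $\nu>0$, then $\lambda_-\le-\nu|\xi|^2/2$ is a symbol of order $2$, and $\lambda_+=|\xi|^2/\lambda_-\le-c$ is a symbol of order $0$. Hence
\[
|\nabla_\xi^je^{t\lambda_-}|\le C(1+t|\xi|^2)^je^{-\nu t|\xi|^2/2},\qquad|\nabla_\xi^je^{t\lambda_+}|\le C(1+t)^je^{-ct}.
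\]
All these bounds decay exponentially in $t$, uniformly for $|\xi|\ge R$.
\end{proof}

In particular $\K_0$, $\jb\xi\K_1$ and $\partial_t\K_1$ are bounded, and the linear flow is a $C_0$ semigroup on $H^1\times L^2$. By a solution of \eqref{eq:main} on an interval $I\ni0$ we mean $u\in C(I;H^1)\cap C^1(I;L^2)$ with
\[
u(t)=\varepsilon K_0(t)u_0+\varepsilon K_1(t)u_1+\int_0^tK_1(t-s)f(u(s))\,ds.
\]
Since $f:H^1\to L^2$ is Lipschitz on bounded sets, there is a unique maximal solution on $[0,T_\varepsilon)$. It solves \eqref{eq:main} in the sense of distributions, and its $H^1\times L^2$ norm blows up if $T_\varepsilon<\infty$.

\section{Linear estimates}

This section establishes the diffusion phenomenon in our weighted norms.

\begin{prop}\label{P:lin}
Let $(g_0,g_1)\in Y_k$, $g=g_0+g_1$ and $U(t)=K_0(t)g_0+K_1(t)g_1$. For $T\ge1$ and $0\le t\le T$,
\begin{align}
[U(t)-e^{(1+t)\Delta}g,\partial_tU(t)]_T&\le C(1+t)^{-\frac12}[g_0,g_1]_T,\label{eq:l1}\\
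[U(t),\partial_tU(t)]_T&\le C[g_0,g_1]_T.\label{eq:l2}
\end{align}
There is also a constant $C_*$ such that, for $t\ge1$,
\begin{align}
[U(t),\partial_tU(t)]_t&\le C_*t^{-\frac n2}[g_0,g_1]_1,\label{eq:l3}\\
\Big\|e^\Delta(U+\partial_tU)(t)-\Big(\int g\,dx\Big)G_t\Big\|_{\infty,t}&\le C_*t^{-\frac n2-3\sigma}[g_0,g_1]_1.\label{eq:l4}
\end{align}
\end{prop}

\subsection{Decay estimates for evolution operators}

\begin{lem}\label{L:E}
Let $E(t)$ be the operator with one of the symbols in Lemma \ref{L:symb}. Then
\begin{align*}
\|E(t)g\|_{2,T}&\le C(1+t)^{-\frac12}\|g\|_{2,T}&&(T\ge1,\ 0\le t\le T),\\
\|E(t)g\|_{2,t}&\le Ct^{-\frac{n+1}2}\|g\|_{2,1}&&(t\ge1).
\end{align*}
\end{lem}

\begin{proof}
We use Lemma \ref{L:symb}. For the part $\chi\mathcal E$ apply \eqref{eq:c1} and \eqref{eq:c3}, respectively, with $s=1+t$. For the part $(1-\chi)\mathcal E$ apply Lemma \ref{L:mult}.
\end{proof}

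\subsection{Proof of Proposition \ref{P:lin}}

Let $Z(t)=U(t)-e^{(1+t)\Delta}g$. Then
\begin{align*}
Z&=(K_0-e^{(1+t)\Delta})g_0+(K_1-e^{(1+t)\Delta})g_1,\\
\nabla Z&=(K_0-e^{(1+t)\Delta})\nabla g_0+\nabla K_1g_1-\nabla e^{(1+t)\Delta}g_1,\\
\partial_tU&=\operatorname{div}K_1\nabla g_0+\partial_tK_1g_1.
\end{align*}
Lemma \ref{L:E} yields \eqref{eq:l1}, as well as
\[
[Z(t),\partial_tU(t)]_t\le Ct^{-\frac{n+1}2}[g_0,g_1]_1\qquad(t\ge1).
\]
Adding the bounds of Lemma \ref{L:conv} for $e^{(1+t)\Delta}g$ and its gradient, we get \eqref{eq:l2} and \eqref{eq:l3}. Finally,
\[
e^\Delta(U+\partial_tU)=e^\Delta(Z+\partial_tU)+e^{t\Delta}(e^{2\Delta}g).
\]
We apply \eqref{eq:c2} to the first term and to $e^{2\Delta}g$, and then Lemma \ref{L:heat} to the second term. Since $3\sigma<1/2$, this gives \eqref{eq:l4}.\qed

\section{Existence of global solutions}

In Sections 5 and 6 the assumptions of Theorem \ref{T1} are in force. Both choices of $f$ satisfy $|f(r)|=|r|^p$ for all $r$, and $f(r)=|r|^p$ for $r\le0$. The function that we control pointwise is
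\[
h(t):=e^\Delta(u+\partial_tu)(t).
\]

\subsection{Approximation by the nonlinear heat equation}

It is essential that the parameter $L$ below need not be small.

\begin{prop}\label{P:step}
For every $L>0$ there are $T_L\ge1$ and $C_L>0$ with the following property. Let $T\ge T_L$, $A^{p-1}T\le L$ and $[g_0,g_1]_T\le A$. Suppose that the solution $v$ of \eqref{eq:heat} with $v(0)=e^\Delta(g_0+g_1)$ exists on $[0,T]$ and satisfies $|v|\le Aw_T$. Then the solution $u$ of the equation in \eqref{eq:main} with data $(g_0,g_1)$ exists on $[0,T]$, and
\begin{gather}
\|u(T)-v(T)\|_{2p,T}+\|\nabla u(T)\|_{2,T}+\|\partial_tu(T)\|_{2,T}\le C_LAT^{-\frac12},\label{eq:s1}\\
\|e^\Delta(u+\partial_tu)(T)-v(T)\|_{\infty,T}\le C_LAT^{-\frac12}.\label{eq:s2}
\end{gather}
\end{prop}

\begin{proof}
Let $g$ and $U$ be as in Proposition \ref{P:lin}. We have
\[
v(t)=e^{(1+t)\Delta}g+J(t),\qquad J(t):=\int_0^te^{(t-s)\Delta}f(v(s))\,ds,
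\]
and $\|f(v)\|_{\infty,T}\le LA/T$. By Lemma \ref{L:conv},
\begin{equation}\label{eq:gradv}
\|\nabla J(t)\|_{\infty,T}\le CLAT^{-\frac12},\qquad\|\nabla v(T)\|_{\infty,T}\le C(1+L)AT^{-\frac12}.
\end{equation}
Define $\Phi[u](t):=U(t)+\int_0^tK_1(t-s)f(u(s))\,ds$. Then
\[
\Phi[v]-v=(U-e^{(1+t)\Delta}g)+\int_0^t\big(K_1(t-s)-e^{(1+t-s)\Delta}\big)f(v(s))\,ds+(e^\Delta J-J).
\]
We estimate the first two terms by \eqref{eq:l1} and \eqref{eq:Sob}, and the third by \eqref{eq:moll} and \eqref{eq:gradv}. Since $1+t\le2T$, there is $D=D(L)$ with
\[
\|\Phi[v](t)-v(t)\|_{2p,T}\le DA(1+t)^{-\frac12}.
\]
By \eqref{eq:l2}, \eqref{eq:Sob} and \eqref{eq:Lip} there is $\ell=\ell(L)>0$ such that
\begin{equation}\label{eq:contr}
\|\Phi[u](t)-\Phi[\tilde u](t)\|_{2p,T}\le\frac\ell T\int_0^t\|u(s)-\tilde u(s)\|_{2p,T}\,ds
\end{equation}
whenever $\|u(s)\|_{2p,T}$ and $\|\tilde u(s)\|_{2p,T}$ are at most $(1+2D)A$ on $[0,T]$.

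Take $T_L\ge\max\{1,(2\ell e^\ell)^2\}$. Let $X$ be the set of $u\in C([0,T];L^{2p})$ with
\[
\|u(t)-v(t)\|_{2p,T}\le\phi(t):=DA\big((1+t)^{-\frac12}+2\ell T^{-\frac12}e^{\ell t/T}\big)\qquad(0\le t\le T).
\]
It contains $v$, and by \eqref{eq:Lq} it is complete for the metric $\sup_te^{-2\ell t/T}\|u(t)-\tilde u(t)\|_{2p,T}$. As $\phi\le2DA$, the inequality \eqref{eq:contr} holds on $X$. Since $\int_0^t(1+s)^{-1/2}ds\le2\sqrt T$, we have
\[
DA(1+t)^{-\frac12}+\frac\ell T\int_0^t\phi(s)\,ds\le\phi(t).
\]
Thus $\Phi$ maps $X$ into itself, and it is a contraction with constant $1/2$. Its fixed point $u$ has $f(u)\in C([0,T];L^2)$, so it is the solution in the energy class.

The first term in \eqref{eq:s1} is at most $\phi(T)$. By \eqref{eq:l1} and Lemma \ref{L:conv}, the other two are at most
\[
CAT^{-\frac12}+C(1+2D)^p\frac{LA}T\int_0^T(1+T-s)^{-\frac12}ds.
\]
This proves \eqref{eq:s1}. To obtain \eqref{eq:s2}, write the difference as $e^\Delta(u-v+\partial_tu)+(e^\Delta v-v)$ and use \eqref{eq:c2}, \eqref{eq:s1}, \eqref{eq:moll} and \eqref{eq:gradv}.
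\end{proof}

\subsection{Construction of barriers}

We write $y=x/\sqrt t$ and $G=G_1$, and a dot denotes $t\,d/dt$. With $\mathcal L:=-\Delta_y-\frac12y\cdot\nabla_y-\frac n2$ we have $\mathcal LG=0$ and
\begin{equation}\label{eq:ss}
(\partial_t-\Delta)\big(t^{-\frac n2}b(t)\psi(y)\big)=t^{-\frac n2-1}(\dot b\psi+b\mathcal L\psi).
\end{equation}

\begin{lem}\label{L:psi}
There are $B,C_0>0$ such that $\psi(y):=\jb y^{-k}+B\jb y^{-k-2}$ satisfies
\[
\mathcal L\psi\ge\kappa\psi+\psi^p-C_0G\quad\text{in }\R^n.
\]
\end{lem}

\begin{proof}
Since $\mathcal L\jb y^{-l}=\frac{l-n}2\jb y^{-l}+O(\jb y^{-l-2})$, there is $C_1$, independent of $B$, with
\[
(\mathcal L-\kappa)\psi\ge(B-C_1)\jb y^{-k-2}-C_1B\jb y^{-k-4}.
\]
Take $B=C_1+2$. The assumption $p\ge1+2/k$ gives $\psi^p\le(1+o(1))\jb y^{-k-2}$ as $|y|\to\infty$. Hence $(\mathcal L-\kappa)\psi\ge\psi^p$ outside a ball. Inside the ball it suffices to take $C_0$ large.
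\end{proof}

Let $a(t),b(t)$ be any positive $C^1$ functions and $F=t^{-n/2}(-aG+b\psi)$. As $G\le1$, we have $f(F)\le t^{-np/2}(a^pG+b^p\psi^p)$. So \eqref{eq:ss} and Lemma \ref{L:psi} give
\begin{equation}\label{eq:gen}
\begin{split}
t^{\frac n2+1}\big((\partial_t-\Delta)F-f(F)\big)\ge{}&(-\dot a-C_0b-t^{1-\theta}a^p)G\\
&+(\dot b+\kappa b)\psi+b(1-t^{1-\theta}b^{p-1})\psi^p.
\end{split}
\end{equation}

The strength of the nonlinearity at time $t$ is measured by $\delta(t):=t^{1-\theta}m(t)^{p-1}$. From the definition of $m$,
\begin{equation}\label{eq:ode}
\dot m=-\gamma\delta m,\qquad\dot\delta=(1-\theta-\delta)\delta,\qquad\delta(1)=\varepsilon^{p-1},\qquad\lim_{t\to\infty}\delta(t)=1-\theta.
\end{equation}
Put $\delta_*=1-\theta$ if $\theta<1$, and $\delta_*=\min\{1,\kappa/(1+\gamma)\}$ if $\theta=1$. From now on let $\varepsilon^{p-1}\le\delta_*$. Then, for $t\ge1$,
\begin{equation}\label{eq:delta}
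0<\delta\le\delta_*\le1,\qquad t\frac d{dt}(m\delta)=\big(1-\theta-(1+\gamma)\delta\big)m\delta\ge-\kappa m\delta.
\end{equation}
For $\theta<1$ the last inequality uses $\gamma(1-\theta)=\gamma-n/2\le\kappa$, which is again the assumption $p\ge1+2/k$.

We fix first $\alpha\in(0,1]$ and then $\beta\in(0,1/2]$ so small that
\begin{equation}\label{eq:ab}
2\alpha\le\mu,\qquad(2\alpha)^p\le\frac{\alpha\gamma}2,\qquad C_0\beta\le\frac{\alpha\gamma}2,\qquad\beta\|\psi\|_1\le\frac\alpha4.
\end{equation}
Next we fix $\Lambda\ge1$ so large that
\begin{equation}\label{eq:Lam}
\Lambda\ge4|M|,\qquad2^{-p}\Lambda^{p-1}G^p+\frac\beta2\psi^p\ge2\gamma G\quad\text{in }\R^n.
\end{equation}
This can be done uniformly in the data, because $|M|\le C$ by \eqref{eq:Lq} and $G=o(\psi^p)$ at infinity. Lastly we fix $T_1\ge1$ such that, for $t\ge T_1$,
\begin{equation}\label{eq:T1}
t^{-\sigma}\le\frac12,\qquad\beta\sigma t^\sigma\ge\gamma,\qquad\alpha\sigma t^\sigma\ge C_0,\qquad t^{-2\sigma}\|\psi\|_1\le\frac\alpha4.
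\end{equation}
None of these constants depends on $\varepsilon$. For $t\ge T_1$ define
\begin{gather*}
\overline a=\alpha m(1+t^{-\sigma}),\qquad\underline a=m(1-t^{-\sigma}),\qquad b=m\big(\beta\delta(1-t^{-\sigma})+t^{-2\sigma}\big),\\
\overline v=t^{-\frac n2}\big(-\overline aG(y)+b\psi(y)\big),\qquad\underline v=-\Lambda t^{-\frac n2}\big(\underline aG(y)+b\psi(y)\big).
\end{gather*}

\begin{lem}\label{L:bar}
There is $\Lambda_0$, independent of $\varepsilon$, such that for $t\ge T_1$
\begin{gather}
|\overline v|+|\underline v|\le\Lambda_0mt^{-\frac n2}w_t,\qquad\int_{\R^n}\overline v\,dx\le-\frac\alpha2m,\label{eq:size}\\
(\partial_t-\Delta)\overline v-f(\overline v)\ge2\sigma mt^{-\frac n2-1-2\sigma}w_t,\label{eq:super}\\
(\partial_t-\Delta)\underline v-f(\underline v)\le-2\sigma mt^{-\frac n2-1-2\sigma}w_t.\label{eq:sub}
\end{gather}
\end{lem}

\begin{proof}
We have $w_t(x)\le\psi(y)\le(1+B)w_t(x)$ and
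\[
\alpha m\le\overline a\le2\alpha m,\qquad\frac m2\le\underline a\le m,\qquad\frac\beta2m\delta\le b\le m(\beta\delta+t^{-2\sigma})\le m.
\]
Since $\int\overline v\,dx=-\overline a+b\|\psi\|_1$, the bounds \eqref{eq:size} follow from \eqref{eq:ab} and \eqref{eq:T1}. By \eqref{eq:ode}, \eqref{eq:delta}, \eqref{eq:T1} and $\kappa\ge4\sigma$,
\begin{equation}\label{eq:b}
\dot b+\kappa b\ge\beta\sigma t^{-\sigma}m\delta+(\kappa-2\sigma-\gamma\delta)mt^{-2\sigma}\ge2\sigma mt^{-2\sigma}.
\end{equation}
Moreover $t^{1-\theta}b^{p-1}\le\delta\le1$, and
\[
-\dot{\overline a}-C_0b-t^{1-\theta}\overline a^{\,p}\ge m\delta\big(\alpha\gamma-C_0\beta-(2\alpha)^p\big)+m\big(\alpha\sigma t^{-\sigma}-C_0t^{-2\sigma}\big)\ge0.
\]
Thus \eqref{eq:gen} gives \eqref{eq:super}.

For the subsolution, note that
\[
\dot{\underline a}-C_0b\ge-(\gamma+C_0\beta)m\delta+m(\sigma t^{-\sigma}-C_0t^{-2\sigma})\ge-2\gamma m\delta.
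\]
Since $\underline v<0$, we have $f(\underline v)\ge(\Lambda t^{-n/2}mG/2)^p$. Hence \eqref{eq:ss} and Lemma \ref{L:psi} give
\[
\frac{t^{\frac n2+1}}\Lambda\big(f(\underline v)-(\partial_t-\Delta)\underline v\big)\ge m\delta\Big(2^{-p}\Lambda^{p-1}G^p+\frac\beta2\psi^p-2\gamma G\Big)+(\dot b+\kappa b)\psi.
\]
Now \eqref{eq:sub} follows from \eqref{eq:Lam} and \eqref{eq:b}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Set
\[
\Lambda_1:=\max\{2^{1+\frac k2}\Lambda_0,4C_*\},\qquad L:=\Lambda_1^{p-1},\qquad A(t):=\Lambda_1m(t)t^{-\frac n2}.
\]
By \eqref{eq:ode} and \eqref{eq:delta}, $A$ is decreasing and
\begin{equation}\label{eq:A}
A(T)^{p-1}T=L\delta(T)\le L,\qquad A(2T)\ge2^{-\gamma-\frac n2}A(T).
\end{equation}
Consider the statement
\begin{equation}\label{eq:ind}
T<T_\varepsilon,\qquad[u(T),\partial_tu(T)]_T\le A(T),\qquad\underline v(T)\le h(T)\le\overline v(T).
\end{equation}
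We shall choose first $T_*\ge\max\{T_1,T_L\}$ large, independently of $\varepsilon$, and then $\varepsilon_0$ small.

\medskip
\emph{Step 1. If $T_*$ is large and \eqref{eq:ind} holds at some $T\ge T_*$, then it holds at $2T$.}

Let $v_T$ solve \eqref{eq:heat} with $v_T(T)=h(T)$. By comparison it exists on $[T,2T]$ and satisfies $\underline v\le v_T\le\overline v$. By \eqref{eq:size}, all three functions are bounded in modulus by $A(T)w_T$ on this interval. So Proposition \ref{P:step} applies after a translation in time. It gives $2T<T_\varepsilon$ and
\begin{equation}\label{eq:jump}
|h(2T)-v_T(2T)|\le C_LA(T)T^{-\frac12}w_T.
\end{equation}
Since $\|v_T(2T)\|_{\infty,2T}\le A(2T)/2$, it also gives
\[
[u(2T),\partial_tu(2T)]_{2T}\le\tfrac12A(2T)+C_LA(T)T^{-\frac12}\le A(2T)
\]
for large $T_*$, by \eqref{eq:A}.

Let $z$ be $\overline v-v_T$ or $v_T-\underline v$. Then $z\ge0$. The Lipschitz constant of $f$ on $[-A(T),A(T)]$ is at most $pL/T$. Therefore Lemma \ref{L:bar} and \eqref{eq:A} yield
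\[
\Big(\partial_t-\Delta+\frac{pL}T\Big)z\ge cA(T)T^{-1-2\sigma}w_T\quad\text{on }[T,2T].
\]
By the maximum principle and \eqref{eq:moll},
\[
z(2T)\ge ce^{-pL}A(T)T^{-1-2\sigma}\int_0^Te^{s\Delta}w_T\,ds\ge c'A(T)T^{-2\sigma}w_T,
\]
with $c'>0$ independent of $T$ and $\varepsilon$. Since $2\sigma<1/2$, this exceeds the right hand side of \eqref{eq:jump} for large $T_*$. Hence $\underline v(2T)\le h(2T)\le\overline v(2T)$.

\medskip
\emph{Step 2. If $\varepsilon$ is small, then \eqref{eq:ind} holds for all $T\in[T_*,2T_*]$.}

Enlarge $T_*$ so that $C_*T_*^{-\sigma}\le1/4$, and fix it. Let $U$ be the linear solution with data $(u_0,u_1)$. If $T_*\varepsilon^{p-1}$ is small, then \eqref{eq:l2}, \eqref{eq:Sob} and \eqref{eq:Lip} let us solve the integral equation by contraction in the ball $\sup_{t\le2T_*}\|u(t)\|_{2p,2T_*}\le C\varepsilon$. Thus $2T_*<T_\varepsilon$, and for $T\in[T_*,2T_*]$,
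\[
[(u-\varepsilon U)(T),\partial_t(u-\varepsilon U)(T)]_T\le CT_*\varepsilon^p.
\]
For small $\varepsilon$ we also have $\varepsilon/2\le m(T)\le\varepsilon$ on this interval. By \eqref{eq:l3}, \eqref{eq:l4} and \eqref{eq:c2}, again for small $\varepsilon$,
\begin{gather*}
[u(T),\partial_tu(T)]_T\le2C_*\varepsilon T^{-\frac n2}\le A(T),\\
|h(T)-\varepsilon MG_T|\le\frac\varepsilon2T^{-\frac n2-2\sigma}w_T\le T^{-\frac n2}b(T)\psi(x/\sqrt T).
\end{gather*}
Finally, \eqref{eq:ab} and \eqref{eq:Lam} give $\overline a(T)\le\varepsilon|M|\le\Lambda\underline a(T)$. As $M<0$, we conclude that $\underline v(T)\le h(T)\le\overline v(T)$.

\medskip
\emph{Step 3. Conclusion.}

By Steps 1 and 2, \eqref{eq:ind} holds for every $T\ge T_*$, so the solution is global. Applying \eqref{eq:s1} and \eqref{eq:s2} on $[t/2,t]$, we get
\begin{equation}\label{eq:close}
\|u(t)-h(t)\|_{2p,t}+\|\nabla u(t)\|_{2,t}+\|\partial_tu(t)\|_{2,t}\le CA(t)t^{-\frac12}\qquad(t\ge2T_*).
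\end{equation}
Together with $|h(t)|\le A(t)w_t$ and \eqref{eq:Lq}, this proves \eqref{eq:energy} and the upper bound in \eqref{eq:rate}.

For the lower bound, \eqref{eq:size} shows that
\begin{equation}\label{eq:P}
P(t):=\int_{\R^n}(u+\partial_tu)(t)\,dx=\int_{\R^n}h(t)\,dx\le-\frac\alpha2m(t).
\end{equation}
Since $\|\partial_tu(t)\|_1\le Cm(t)t^{-1/2}$, we have $\|u(t)\|_1\ge\alpha m(t)/4$ for $t\ge t_0$, with $t_0$ independent of $\varepsilon$. By \eqref{eq:ind}, the integral of $|u(t)|$ over $|x|>R\sqrt t$ is at most $CR^{n-k}m(t)$ for large $R$. So for a fixed large $R$ the integral over $|x|\le R\sqrt t$ is at least $\alpha m(t)/8$. The H\"older inequality on this ball completes the proof.\qed

\section{Asymptotic behavior of the solution}

We now fix $\varepsilon$ and rescale the solution. Let
\[
H_\tau(t,x):=d(\tau)h(\tau t,\sqrt\tau x),\qquad
d(\tau):=\begin{cases}\tau^\gamma,&p<p_F,\\ \tau^{n/2}/m(\tau),&p=p_F.\end{cases}
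\]
This change of variables multiplies the right hand side of \eqref{eq:heat} by $\tau d(\tau)^{1-p}$. The factor equals $1$ if $p<p_F$ and $\delta(\tau)$ if $p=p_F$. Its limit $\omega$ as $\tau\to\infty$ is $1$ and $0$, respectively.

\begin{prop}\label{P:lim}
Every sequence $\tau_i\to\infty$ has a subsequence along which $H_{\tau_i}(1)\to V(1)$ in $L^1\cap L^\infty$. Here $V$ is a classical solution of $\partial_tV-\Delta V=\omega f(V)$ in $(0,\infty)\times\R^n$ with $|V|\le\Lambda_1t^{-\gamma}w_t$. If $p<p_F$, then also
\begin{equation}\label{eq:Vup}
V(t,x)\le\delta_*^\gamma t^{-\gamma}\big(-\alpha G(y)+\beta\delta_*\psi(y)\big),\qquad y=x/\sqrt t.
\end{equation}
\end{prop}

\begin{proof}
We have $m(t)t^{-n/2}=\delta(t)^\gamma t^{-\gamma}$. If $p=p_F$, then $\gamma=n/2$ and $m(\tau t)/m(\tau)\to1$. So in both cases
\[
\limsup_{\tau\to\infty}d(\tau)A(\tau t)\le\Lambda_1t^{-\gamma}\qquad(t>0).
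\]
From $\nabla h=e^\Delta\nabla u+\nabla e^\Delta\partial_tu$, \eqref{eq:c2} and \eqref{eq:close} we get $\|\nabla h(t)\|_\infty\le CA(t)t^{-1/2}$. Hence, for each $j\in\mathbb Z$ and large $i$, the functions $H_{\tau_i}(2^j)$ are uniformly Lipschitz and bounded by $C_jw_1$. By the Arzel\`a-Ascoli theorem and a diagonal argument, we may assume that they converge in $L^1\cap L^\infty$ for every $j$.

On $2^j\le t\le2^{j+1}$ consider $d(\tau_i)v_{2^j\tau_i}(\tau_it,\sqrt{\tau_i}x)$, with $v_T$ as in Step 1 above. These functions are uniformly bounded and solve the rescaled equation with initial values $H_{\tau_i}(2^j)$. By the Duhamel formula and the Gronwall inequality, they converge uniformly to a mild solution of the limit equation. By \eqref{eq:jump}, their final values differ from $H_{\tau_i}(2^{j+1})$ by $O(\tau_i^{-1/2})$. So the limits fit together to a mild, hence classical, solution $V$ on $(0,\infty)$. The bounds for $V$ are the limits of $\underline v\le v_T\le\overline v$, in view of \eqref{eq:size} and \eqref{eq:ode}.
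\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{eq:close} and \eqref{eq:Lq},
\begin{equation}\label{eq:uh}
\|u(t)-h(t)\|_q\le Cm(t)t^{-\frac n2(1-\frac1q)-\frac12}.
\end{equation}
Let $V$ be any limit given by Proposition \ref{P:lim}.

(i) Here $n/2<\gamma<k/2$. We first show that $V$ is negative. For $t\ge s>0$ put
\[
a(t)=\alpha\delta_*^\gamma t^{\frac n2-\gamma},\qquad b_s(t)=\beta\delta_*^{\gamma+1}t^{\frac n2-\gamma}(s/t)^{\frac k2-\gamma}.
\]
Then $\dot b_s+\kappa b_s=0$ and $t^{1-\theta}b_s^{p-1}\le1$. Since $\gamma-n/2=\gamma\delta_*$, \eqref{eq:ab} gives
\[
-\dot a-C_0b_s-t^{1-\theta}a^p\ge\delta_*^{\gamma+1}t^{\frac n2-\gamma}(\alpha\gamma-C_0\beta-\alpha^p)\ge0.
\]
By \eqref{eq:gen}, $t^{-n/2}(-aG+b_s\psi)$ is a supersolution for $t\ge s$. It lies above $V$ at $t=s$ by \eqref{eq:Vup}, hence for all $t\ge s$. Letting $s\to0$, we find
\[
\alpha\delta_*^\gamma t^{\frac n2-\gamma}G_t(x)\le-V(t,x)\le\Lambda_1t^{\frac k2-\gamma}|x|^{-k}.
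\]
Thus $-V$ is a positive solution of the heat equation with absorption which satisfies \eqref{eq:VSS}. By uniqueness, $V=-W$. It follows that $H_\tau(1)\to-W(1)$ in $L^1\cap L^\infty$ as $\tau\to\infty$. Scaling back and using \eqref{eq:uh}, we obtain (i).

(ii) Now $V(1)=e^{(1-s)\Delta}V(s)$ for $0<s<1$, and $\int V(s)\,dx$ is constant. The bound $|V(s)|\le\Lambda_1s^{-n/2}w_s$ shows that $V(s)$ is bounded in $L^1$ and concentrates at the origin as $s\to0$. Hence $V(1)=(\int V(1)\,dx)G_1$. This holds for every limit $V$, and $\int H_\tau(1)\,dx=P(\tau)/m(\tau)$. With \eqref{eq:uh} and \eqref{eq:P} we deduce
\begin{equation}\label{eq:PG}
\|u(t)-P(t)G_t\|_q=o\big(|P(t)|\,t^{-\frac n2(1-\frac1q)}\big).
\end{equation}

For $t\ge2T_*$ the functions $u$, $\partial_tu$ and $f(u)$ are locally bounded in time with values in $L^1$. Testing the equation with expanding cut-off functions shows that $P$ is locally Lipschitz and $P'=\int f(u)\,dx$ almost everywhere. Since $P<0$, \eqref{eq:PG} with $q=p$ yields
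\[
P'(t)=(1+o(1))|P(t)|^p\|G_t\|_p^p=(1+o(1))\frac{|P(t)|^p}{4\pi p^{n/2}t}.
\]
Equivalently, $(|P|^{-2/n})'=(1+o(1))/(2\pi np^{n/2}t)$. Integration gives $(\log t)^{n/2}P(t)\to-c_n$, and (ii) follows from \eqref{eq:PG}.
\end{proof}

\section{Proof of the finite time blow-up of solutions}

We use the test function method, following Zhang \cite{Z} and Ikehata-Takeda \cite{IT1}. Parabolic counterparts of both arguments below appear in \cite{FM}.

Take $\eta\in C^\infty([0,\infty))$ with $0\le\eta\le1$, $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[1,\infty)$. Let $p'=p/(p-1)=1+\gamma$ and fix an integer $l\ge2p'$. For $R\ge1$ with $R^2<T_\varepsilon$ and a point $x_R\in\R^n$, set
\begin{gather*}
\varphi_R(t,x)=\eta(t/R^2)^l\,\eta(|x-x_R|/R)^l,\qquad I_R=\iint|u|^p\varphi_R\,dx\,dt,\\
D_R=\varepsilon\int_{\R^n}\big((u_0+u_1)\varphi_R(0)-\nu u_0\Delta\varphi_R(0)\big)dx.
\end{gather*}
Let $\tilde I_R$ be the part of $I_R$ coming from the set where $t\ge R^2/2$ or $|x-x_R|\ge R/2$.

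\begin{lem}
With $C$ independent of $R$, $x_R$ and $\varepsilon$,
\begin{equation}\label{eq:test}
I_R+D_R\le CR^{\frac{n-2\gamma}{p'}}\tilde I_R^{\frac1p},\qquad\tfrac12I_R+D_R\le CR^{n-2\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Integration by parts gives
\[
I_R+D_R=\iint u\,(\partial_t^2-\Delta-\partial_t+\nu\Delta\partial_t)\varphi_R\,dx\,dt.
\]
The factor multiplying $u$ is bounded by $CR^{-2}\varphi_R^{1/p}$. It vanishes outside the set defining $\tilde I_R$, and its support has measure at most $CR^{n+2}$. Since $n+2-2p'=n-2\gamma$, the H\"older inequality gives the first bound. The Young inequality then gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Suppose that $T_\varepsilon=\infty$ and take $x_R=0$. As $u_0,u_1\in L^1$, we have $D_R\to\varepsilon M\ge0$. Since $n\le2\gamma$, the second bound in \eqref{eq:test} shows that $u\in L^p((0,\infty)\times\R^n)$. Hence $\tilde I_R\to0$, and the first bound gives $\iint|u|^p\,dx\,dt+\varepsilon M\le0$. So $u\equiv0$, which contradicts $(u_0,u_1)\ne(0,0)$.

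(ii) Take $|x_R|=2R$, so that $\varphi_R(0)$ is supported in $R\le|x|\le3R$. The integral of $|u_0|$ over this annulus is $O(R^{n-k})$. Hence there is $R_1\ge1$, independent of $\varepsilon$, such that
\[
D_R\ge\varepsilon(cR^{n-k}-C\nu R^{n-k-2})\ge\frac c2\varepsilon R^{n-k}\qquad(R\ge R_1).
\]
By \eqref{eq:test}, $\varepsilon R^{2\gamma-k}\le C$ whenever $R_1\le R<\sqrt{T_\varepsilon}$. The assumption $p<1+2/k$ means $2\gamma>k$, and the bound for $T_\varepsilon$ follows.
\end{proof}

\end{document}
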